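\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Reff}{R_{\rm eff}}
\newcommand{\lra}{\leftrightarrow}

\begin{document}

\title[Resistance of the critical branching random walk]
{A short proof of the resistance bound for the low dimensional
critical branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

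\begin{abstract}
We give a short proof of the theorem of J\'arai and Nachmias that, for
$d<6$, the trace of the incipient infinite oriented branching random walk
has expected resistance $O(n^{1-\alpha})$ up to generation $n$, with
$\alpha>0$ universal. The same argument gives the bound
$O(n\log^{-\xi}n)$ of J\'arai and Mata L\'opez for $d=6$.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

The trace of the oriented critical branching random walk (BRW) is a random
multigraph in $\Z^d\times\Z_+$. Take a critical Galton--Watson tree
conditioned to be infinite, displace each particle from its parent by an
independent symmetric step, and use its generation as a time coordinate.
Every edge of the tree becomes a unit resistor, and particles occupying the
same site at the same time are identified. The identifications create
cycles, and the question is how much these lower the resistance.

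Barlow, J\'arai, Kumagai and Slade \cite{BJKS} showed that for $d>6$ the
resistance up to generation $n$ is still of order $n$, and asked what
happens for $4<d\le6$. J\'arai and Nachmias \cite{JN} answered with part (i)
of the following theorem. J\'arai and Mata L\'opez \cite{JM} later refined
that argument to obtain part (ii).

\begin{theorem}\label{thm:main}
Consider the incipient infinite BRW on $\Z^d$, with a critical progeny
distribution of positive variance and finite third moment, and with
symmetric non-degenerate steps of finite variance. Write $R(n)$ for the mean
effective resistance in its trace from the origin to generation $n$. There
are universal constants $\alpha,\xi>0$ such that
\begin{enumerate}
\item[(i)] $R(n)=O(n^{1-\alpha})$ if $d\le5$;
\item[(ii)] $R(n)=O(n\log^{-\xi}n)$ if $d=6$.
\end{enumerate}
\end{theorem}

Our purpose is to give a short proof. The overall plan is due to \cite{JN}:
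the second moment method produces intersections at every scale, the branches
leading to an intersection are again BRWs, and the parallel law turns this
into a recursion. In \cite{JN} the recursion is for the mean resistance
conditioned on the endpoint and on the extinction of the side branches. A
good block is specified by seven conditions, and the resistance must also be
estimated conditionally on the failure of each of them.

We instead cut the backbone into three independent blocks and ask only that
the first meet the third at a point that is not too costly to reach. Three
observations make this sufficient.

First, we run the recursion for the $L^2$ norm of the resistance. If the
resistance of a block fluctuates, then the sum of three independent copies
has norm noticeably less than three times the norm of one. If it does not,
then it is rarely small, and bypassing the middle block saves a fixed
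proportion. So we need to know nothing about the correlation between
intersections and resistances, and there are no bad blocks to analyze.

Second, the maximum principle shows that the parallel law can be applied to
the bypass even though it shares edges with the main route. Hence no long
disjoint branches have to be constructed.

Third, the displacement across the middle block is independent of the other
two blocks. Averaging over it removes the conditioning on endpoints, and the
only random walk estimate left is the asymptotics of the return probability.

The individual tools are standard. In particular, the $L^2$ gain from
averaging independent copies is familiar from the contraction method
\cite{Ros}. In a related direction, B\"aumler and Hutchcroft \cite{BH} prove
that distances, and hence resistances, grow with an exponent less than one
in non-trivial self-similar random quotients of the line. Their setting also
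has independent blocks, but it assumes an exact scaling property and
concerns coarse-grained graphs. No result of \cite{BH,JM,JN} is used below.

\medskip
\noindent{\bf Remark 1.} As in \cite{JN}, \emph{universal} means independent
of the progeny and step distributions. The constants implied by $O(\cdot)$,
and the meaning of ``$n$ large'', may depend on the quantities
$\sigma^2,C_3,\p^1$ introduced below.

\smallskip
\noindent{\bf Remark 2.} The exponential moment of the steps assumed in
\cite{JM,JN} is not needed. The third moment of the progeny distribution can
be dropped as well; see the end of Section \ref{sec:exist}.

\subsection{The incipient infinite branching random walk}
Let $\{p(k)\}_{k\ge0}$ be a probability distribution with
\[
\sum_k kp(k)=1,\qquad \sum_k k(k-1)p(k)=\sigma^2>0,\qquad
\sum_k k^3p(k)\le C_3<\infty .
\]
The Galton--Watson tree conditioned to survive forever, denoted $\T$, has
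the following description \cite{Kes,LPP}. There is an infinite path
$V_0,V_1,\dots$, the \emph{backbone}. Independently, each $V_i$ has $k$
further children with probability $\tilde p(k)=(k+1)p(k+1)$, and each of
these is the root of an independent Galton--Watson tree with progeny law
$p$. The vertices of these trees form the \emph{bush} of $V_i$. Since
$\tilde p$ has mean $\sigma^2$, this bush has on average $\sigma^2$ vertices
at each height $t>i$.

Let $\p^n(x,y)$ be the $n$-step transition probabilities of a symmetric
random walk on $\Z^d$ whose steps have finite variance and generate $\Z^d$.
Give the edges of $\T$ independent steps of law $\p^1(o,\cdot)$. For a
vertex $U$ at height $t$ let $\varphi(U)$ be the sum of the steps between
$V_0$ and $U$, and put $\Phi(U)=(\varphi(U),t)$. For a subtree $T$, the
multigraph $\Phi(T)$ has one edge $\{\Phi(U),\Phi(W)\}$ for each edge
$\{U,W\}$ of $T$; as in \cite{JM,JN}, parallel edges are kept. The
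\emph{trace} is $\Phi(\T)$.

\subsection{Electrical resistance}
The following facts can be found in \cite[Chapter 2]{LP}. In a finite
connected multigraph $G$, the effective resistance $\Reff(x\lra y;G)$ is the
least energy $\langle\theta,\theta\rangle=\sum_e\theta(e)^2$ of a unit flow
$\theta$ from $x$ to $y$. It satisfies the triangle inequality, and it does
not increase when edges are added or vertices are identified. The minimizing
flow is the \emph{unit current}. Its value on each edge is the drop of a
voltage $f$ along that edge, and by the maximum principle $f$ is largest at
$x$ and smallest at $y$. If $\theta$ is this current and $\psi$ is any unit
flow in $G$ from $u$ to $w$, summation by parts gives
\begin{equation}\label{e:parts}
\langle\theta,\psi\rangle=f(u)-f(w).
\end{equation}
Inside a resistance, a tree vertex will stand for its image under $\Phi$.

\subsection{Finite blocks}
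For $i\le j$, the \emph{block} $\T[i,j]$ is the almost surely finite subtree
formed by $V_i,\dots,V_j$ and the bushes of $V_i,\dots,V_{j-1}$. Blocks over
non-overlapping intervals share no edge and, together with their steps, are
independent. A block and its steps determine its image up to translation.
Set
\[
X_{i,j}=\Reff\big(V_i\lra V_j;\Phi(\T[i,j])\big),\qquad X_n=X_{0,n}.
\]
Then $X_{i,j}$ has the law of $X_{j-i}$, and for $i\le j\le k$
\begin{equation}\label{e:sub}
X_{i,j}\le j-i,\qquad X_{i,k}\le X_{i,j}+X_{j,k}.
\end{equation}
The quantity we estimate is
\[
M(n)=1\vee\max_{k\le n}\|X_k\|_2,\qquad
\text{where }\|X\|_2=(\E X^2)^{1/2}.
\]

\begin{theorem}\label{thm:M}
There are universal constants $\alpha,\xi\in(0,1)$ such that
$M(n)=O(n^{1-\alpha})$ if $d\le5$, and $M(n)=O(n\log^{-\xi}n)$ if $d=6$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:M}]
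The graph $\Phi(\T[0,n])$ is part of the trace, and $\Phi(V_n)$ belongs to
generation $n$. Hence $R(n)\le\E X_n\le M(n)$.
\end{proof}

\subsection{A random walk estimate}
Let $q(m)=\max_x\p^m(o,x)$, which is non-increasing in $m$. For some
$\kappa=\kappa(\p^1)>0$,
\begin{equation}\label{e:q}
q(2m)=\p^{2m}(o,o),\qquad\text{and}\qquad
q(m)\sim\kappa m^{-d/2}\quad\text{as }m\to\infty .
\end{equation}
The identity follows from symmetry and the Cauchy--Schwarz inequality. For
the asymptotics, recall the local limit theorem \cite[P7.9]{Spi}: for an
irreducible aperiodic walk on a lattice of rank $d$, with mean zero and
finite variance, the return probability at time $m$ is asymptotic to a
positive multiple of $m^{-d/2}$. Apply it to the two-step walk on the
lattice which that walk generates, and use the monotonicity of $q$ for odd
times.

\section{{\bf Setting up the recursion}}

Fix $n\ge1$ and cut $\T[0,3n]$ into three blocks. For $r=1,2,3$ write
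\[
\T_r=\T[(r-1)n,rn],\qquad G_r=\Phi(\T_r),\qquad R_r=X_{(r-1)n,rn}.
\]
The graphs $G_r$ are edge-disjoint, and $R_1,R_2,R_3$ are independent copies
of $X_n$. Throughout, $L=10^5$.

\begin{definition}
The \emph{cost} of a pair of vertices $U\in\T_1$, $W\in\T_3$ is
\[
\rho(U,W)=\Reff(V_n\lra U;G_1)+\Reff(W\lra V_{2n};G_3).
\]
The pair is a \emph{shortcut} if $\Phi(U)=\Phi(W)$ and
$\rho(U,W)\le LM(n)$. Let $\A_n$ be the event that there is a shortcut.
\end{definition}

Put $\ell(n)=1$ if $d\le5$, and $\ell(n)=\log n$ if $d=6$. The recursion
comes from the next two theorems.

\begin{theorem}[Shortcuts exist]\label{thm:exist}
Let $d\le6$. There is a universal $c\in(0,1)$ such that
$\prob(\A_n)\ge c/\ell(n)$ for all large $n$.
\end{theorem}

\begin{theorem}[Analysis of three blocks]\label{thm:gain}
For every $n\ge1$,
\[
\E X_{3n}^2\le\Big(9-\frac{\prob(\A_n)}{8L+4}\Big)M(n)^2 .
\]
\end{theorem}

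\subsection{Organization}
Sections \ref{sec:exist} and \ref{sec:gain} prove these two theorems, and
Section \ref{sec:proof} combines them, which finishes the proof of Theorem
\ref{thm:main}. Section \ref{sec:cond} is a supplement. It recovers the
conditioned estimate that serves as the induction hypothesis in \cite{JN}.

\section{Existence of shortcuts}\label{sec:exist}

For $r\in\{1,3\}$ and $3n\le t<4n$, let $Z_r(t)$ be the set of vertices at
height $t$ in the $n$ bushes of $\T_r$. Thus $\E|Z_r(t)|=\sigma^2n$. In this
section $s$ and $t$ always lie in $[3n,4n)$.

\subsection{Preliminaries}

\begin{lemma}\label{lem:cost}
If $V$ is either end of the backbone of $\T_r$, then
\[
\E\sum_{U\in Z_r(t)}\Reff(U\lra V;G_r)\le7\sigma^2nM(n).
\]
\end{lemma}

\begin{proof}
Let $\tau$ be a Galton--Watson tree with progeny law $p$ and root $O$,
mapped by independent steps as above. We claim that
\begin{equation}\label{e:many}
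\E\sum_{U\in\tau\text{ at height }k}
\Reff\big(O\lra U;\Phi(\tau)\big)\le\E X_k .
\end{equation}
This is the usual size-biasing identity \cite{LPP}. In the term indexed by
$U$, delete the strict descendants of $U$, which cannot lower the
resistance. A strict ancestor of $U$ has $j+1$ children with probability
$p(j+1)$, and the line to $U$ may continue through any of them. The total
weight is $\tilde p(j)$, and the other $j$ children carry independent
Galton--Watson trees. So summing over $U$ gives the pruned tree, marked at
$U$, exactly the law of $\T[0,k]$ marked at $V_k$. This proves
\eqref{e:many}.

Now let $U\in Z_r(t)$ lie in the bush of $V_i$, and let $O$ be the child of
$V_i$ from which it descends. We go from $U$ to $V$ in three stages, summing
each over all such $U$ in this bush.

From $U$ to $O$ the expected sum is at most
$\sigma^2\E X_{t-i-1}\le4\sigma^2M(n)$, by \eqref{e:many} and \eqref{e:sub}.
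Next go from $O$ to $V_i$ if $V$ is the lower end, and to $V_{i+1}$ if it is
the upper end. This takes at most two edges, and contributes at most
$2\sigma^2\le2\sigma^2M(n)$. What remains is to cross a block of length less
than $n$ that is independent of the bush of $V_i$, which contributes at most
$\sigma^2M(n)$. Add these bounds over the $n$ bushes.
\end{proof}

If two vertices at heights $s$ and $t$ have their highest common ancestor at
height $\min(s,t)-a$, we say that the pair has \emph{depth} $a$. Their
distance in the tree is then $2a+|s-t|$.

\begin{lemma}\label{lem:pairs}
Let $n\ge C_3/\sigma^4$. The expected number of pairs of depth $a$ in
$Z_r(s)\times Z_r(t)$ is at most $N(a)$, where $N(0)=\sigma^2n$ and
$N(a)=4\sigma^4n$ for $a\ge1$.
\end{lemma}

\begin{proof}
A pair of depth $0$ is determined by its higher vertex, which gives $N(0)$.
Let $a\ge1$ and $g=\min(s,t)-a$. On average the bushes of $\T_r$ have at
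most $\sigma^2n$ vertices at height $g$, each of these has $\sigma^2$
ordered pairs of distinct children, and each child has one descendant per
generation. So pairs whose highest common ancestor is in a bush contribute
at most $\sigma^4n$. Otherwise that ancestor is $V_g$. Pairs with both
vertices in the bush of $V_g$ contribute at most
$\sum_kk(k-1)\tilde p(k)\le C_3\le\sigma^4n$. Pairs with one vertex in that
bush and the other in a later one contribute at most $2\sigma^4n$.
\end{proof}

\subsection{Counting intersections}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Define
\[
\PP=\bigcup_tZ_1(t)\times Z_3(t),\qquad
\I=\{(U,W)\in\PP:\varphi(U)=\varphi(W)\},
\]
and let $J\le|\I|$ be the number of shortcuts in $\I$. By independence,
$\E|\PP|=\sigma^4n^3$. Put $\mu=\sigma^4n^3q(n)$.

Let $\F$ be the $\sigma$-field generated by the tree $\T$ and the steps in
$\T_1$ and $\T_3$. The set $\PP$ and all costs are $\F$-measurable. For
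$(U,W)\in\PP$, the difference $\varphi(W)-\varphi(U)$ is the sum of an
$\F$-measurable vector and $\varphi(V_{2n})-\varphi(V_n)$. The latter is
independent of $\F$ and has law $\p^n(o,\cdot)$. Therefore
\begin{equation}\label{e:smooth}
\prob\big(\varphi(U)=\varphi(W)\mid\F\big)\le q(n).
\end{equation}

\emph{First moment.} The two vertices of a pair in $\PP$ are at an even
distance, at most $8n$, in the tree. By symmetry of the steps and
\eqref{e:q}, given $\T$ the pair belongs to $\I$ with probability at least
$q(8n)$. Since $q(8n)/q(n)\to8^{-d/2}\ge1/512$, we have $\E|\I|\ge\mu/600$
for large $n$. On the other hand, \eqref{e:smooth}, Lemma \ref{lem:cost} and
the independence of the first and third blocks give
\[
\E\sum_{(U,W)\in\I}\rho(U,W)\le q(n)\,\E\sum_{(U,W)\in\PP}\rho(U,W)
\le14\,\mu M(n).
\]
A pair in $\I$ that is not a shortcut costs more than $LM(n)$, so
\begin{equation}\label{e:first}
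\E J\ge\frac{\mu}{600}-\frac{14\mu}{L}\ge\frac{\mu}{1000}.
\end{equation}

\emph{Second moment.} Condition on $\T$, and take $(U,W),(U',W')\in\PP$ at
heights $s$ and $t$. Let $a$ be the depth of $(U,U')$, let $b$ be the depth
of $(W,W')$, and set $m=a+b+|s-t|\le9n$. For both pairs to belong to $\I$ we
need
\[
\varphi(U)-\varphi(U')=\varphi(W)-\varphi(W')\qquad\text{and}\qquad
\varphi(U)=\varphi(W).
\]
The first event says that a signed sum of $2m$ distinct steps, all in
$\T_1$ or $\T_3$, vanishes. It lies in $\F$ and has probability $q(2m)$. By
\eqref{e:smooth}, the two events hold together with probability at most
$q(2m)q(n)$.

Given $m$, $a$ and $b$, there are at most $2n$ choices of $(s,t)$. Lemma
\ref{lem:pairs} and the independence of $\T_1$ and $\T_3$ now yield
\begin{align*}
\E|\I|^2&\le2n\,q(n)\sum_{m=0}^{9n}q(2m)\sum_{a,b=0}^{m}N(a)N(b)\\
&=2\sigma^8n^3q(n)\sum_{m=0}^{9n}(4m+\sigma^{-2})^2q(2m).
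\end{align*}
The last summand is asymptotic to $2^{4-d/2}\kappa\,m^{2-d/2}$. For $d\le6$
this is the term of a divergent series, so the sum is asymptotic to
$C_d\,\kappa\,n^{3-d/2}\ell(n)\sim C_d\,n^3q(n)\ell(n)$, where $C_d$ depends
on $d$ alone. Hence there is a universal $C$ such that for large $n$
\begin{equation}\label{e:second}
\E J^2\le\E|\I|^2\le C\mu^2\ell(n).
\end{equation}
By \eqref{e:first}, \eqref{e:second} and the Cauchy--Schwarz inequality,
\[
\prob(\A_n)\ge\prob(J>0)\ge\frac{(\E J)^2}{\E J^2}
\ge\frac{1}{10^6\,C\,\ell(n)}.\qedhere
\]
\end{proof}

\noindent\emph{Remark.} The third moment of $p$ entered only through Lemma
\ref{lem:pairs}. To do without it, choose $K$ with
$\sum_{k\le K}k\tilde p(k)\ge\sigma^2/2$, and keep in $Z_r(t)$ only those
bushes that start with at most $K$ children. The lower bound on $\E|\I|$
loses a factor of at most $4$, while the upper bounds hold with $K^2$ in
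place of $C_3$. It then suffices to replace $L$ by $4L$.

\section{Analysis of three blocks}\label{sec:gain}

The next lemma says that a shortcut is at least as good as a separate
resistor of size $LM(n)$ placed in parallel with the middle block.

\begin{lemma}\label{lem:parallel}
On the event $\A_n$,
\[
X_{3n}\le R_1+R_2+R_3-\frac{R_2^2}{R_2+LM(n)} .
\]
\end{lemma}

\begin{proof}
Let $(U,W)$ be a shortcut, and write $z=\Phi(U)=\Phi(W)$ and
$v_r=\Phi(V_{rn})$. Let $\theta_r$ be the unit current in $G_r$ from
$v_{r-1}$ to $v_r$, with voltage $f_r$. Let $\psi_1$ be the unit current in
$G_1$ from $v_1$ to $z$, and $\psi_3$ the unit current in $G_3$ from $z$ to
$v_2$. Since $f_1$ is smallest at $v_1$ and $f_3$ is largest at $v_2$,
\eqref{e:parts} gives
\[
\langle\theta_1,\psi_1\rangle=f_1(v_1)-f_1(z)\le0,\qquad
\langle\theta_3,\psi_3\rangle=f_3(z)-f_3(v_2)\le0 .
\]
For $\lambda\in[0,1]$, the sum
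\[
(\theta_1+\lambda\psi_1)+(1-\lambda)\theta_2+(\theta_3+\lambda\psi_3)
\]
is a unit flow from $v_0$ to $v_3$. Its three parts use disjoint sets of
edges, and the cross terms within them are not positive. Its energy is
therefore at most
\[
R_1+R_3+(1-\lambda)^2R_2+\lambda^2LM(n).
\]
Take $\lambda=R_2/(R_2+LM(n))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gain}]
Let $Y_r=R_r/M(n)$ and $S=Y_1+Y_2+Y_3$, and abbreviate $Y=Y_2$. The $Y_r$
are i.i.d., with $\E Y^2\le1$ and $0\le\E Y\le1$. Thus
\begin{equation}\label{e:var}
\E S^2=3\,\E Y^2+6(\E Y)^2\le3+6\,\E Y\le9-3\,\E(Y-1)^2 .
\end{equation}
Put $\Delta=\one_{\A_n}Y^2/(Y+L)$, so that $0\le\Delta\le Y\le S$. By Lemma
\ref{lem:parallel} on $\A_n$, and by \eqref{e:sub} on its complement,
$X_{3n}/M(n)\le S-\Delta$. Also
$(S-\Delta)^2\le S^2-S\Delta\le S^2-Y\Delta$. Together with \eqref{e:var}
this gives
\[
\frac{\E X_{3n}^2}{M(n)^2}\le
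9-\E\Big[3(Y-1)^2+\one_{\A_n}\frac{Y^3}{Y+L}\Big].
\]
Both terms in the bracket are non-negative. If $Y\le1/2$, the first is at
least $3/4$. If $Y>1/2$ and $\A_n$ occurs, the second is at least
$1/(8L+4)$. So the bracket is always at least $\one_{\A_n}/(8L+4)$.
\end{proof}

\section{Proof of Theorem \ref{thm:M}}\label{sec:proof}

By Theorems \ref{thm:exist} and \ref{thm:gain}, there are a universal
$\varepsilon\in(0,1/2)$ and some $n_0\ge3$ such that
\[
\|X_{3k}\|_2\le3\big(1-\varepsilon/\ell(k)\big)M(k)
\qquad\text{for }k\ge n_0 .
\]
The right side is non-decreasing in $k$. Let $n\ge n_0$, $j\le3n$ and
$k=\lfloor j/3\rfloor$. By \eqref{e:sub} we have $X_j\le X_{3k}+2$, and also
$X_j\le3n_0$ if $k<n_0$. Hence
\[
M(3n)\le3\big(1-\varepsilon/\ell(n)\big)M(n)+3n_0 .
\]
In terms of $u_k=3^{-k}M(3^k)$ this reads, for large $k$,
\[
u_{k+1}\le\big(1-\varepsilon/\ell(3^k)\big)u_k+n_03^{-k}.
\]

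If $d\le5$, the increments of $(1-\varepsilon)^{-k}u_k$ are eventually at
most $2n_0(2/3)^k$, so this sequence is bounded. That is,
$u_k=O(3^{-\alpha k})$, where $3^{-\alpha}=1-\varepsilon$.

If $d=6$, put $\xi=\varepsilon/\log3$. Since
$(k+1)^\xi(1-\xi/k)\le k^\xi$, the increments of $k^\xi u_k$ are eventually
at most $n_0(k+1)3^{-k}$, and so $u_k=O(k^{-\xi})$.

This proves the theorem along powers of $3$, and the monotonicity of $M$
extends it to all $n$. Both exponents depend only on $\varepsilon$, so they
are universal. \qed

\section{Conditioning on the endpoint}\label{sec:cond}

J\'arai and Nachmias deduce Theorem \ref{thm:main}(i) from the following
estimate (Theorem 2 in the arXiv version of \cite{JN}, stated there with an
equivalent norm). Here it comes out as a consequence. Let $\D_{n,m}$ be the
event that $\T[0,n]$ does not reach height $m$.

\begin{corollary}
Let $d\le5$ and $\beta=\alpha/4$. There is $A=A(\sigma^2,C_3,\p^1)$ such
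that whenever $n\ge1$, $m\ge2n$ and $\p^n(o,x)>0$,
\[
\E\big[X_n\mid\varphi(V_n)=x,\ \D_{n,m}\big]\le
An^{1-\beta}\Big(\frac{|x|^2}{n}\vee1\Big)^{\beta}.
\]
\end{corollary}

\begin{proof}
We first claim that for any event $\B$ and any $H\ge1$,
\begin{equation}\label{e:entropy}
\prob(\B)\ge e^{-H}\quad\Longrightarrow\quad
\E[X_n\mid\B]=O\big(n(H/n)^{\alpha/2}\big).
\end{equation}
As $X_n\le n$, we may assume $H\le n$. Let $k=\lceil\sqrt{n/H}\,\rceil$, and
cut $\T[0,n]$ into at most $2n/k$ blocks of length at most $k$. Their
resistances are independent, lie in $[0,k]$, and have mean at most $M(k)$.
Since $e^y\le1+2y$ on $[0,1]$, \eqref{e:sub} gives
$\E e^{X_n/k}\le\exp(4nM(k)/k^2)$. By Jensen's inequality,
\[
\E[X_n\mid\B]\le k\log\frac{\E e^{X_n/k}}{\prob(\B)}
\le\frac{4nM(k)}{k}+kH,
\]
and \eqref{e:entropy} follows from Theorem \ref{thm:M}.

It remains to apply \eqref{e:entropy} to
$\B=\{\varphi(V_n)=x\}\cap\D_{n,m}$ with $H=O(|x|\vee\sqrt n)$. The two
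events are independent. Using $X_n\le n$ again, we may assume that $n$ is
large and $|x|/n$ is small.

For each coordinate vector fix a sequence of allowed steps adding up to it,
and fix a closed sequence of odd length if there is one. Concatenating these
sequences and their reversals, we reach $x$ in $j=O(|x|+1)$ steps from a
fixed finite set, with $j\le n$ and $n-j$ even. (If there is no odd closed
sequence, the parity is forced by $\p^n(o,x)>0$.) By \eqref{e:q},
\[
\p^n(o,x)\ge\p^j(o,x)\,q(n-j)\ge e^{-O(|x|+\log n)} .
\]

Finally, let $s_k$ be the probability that a Galton--Watson tree with
progeny law $p$ reaches height $k$. The inequality
$(1-s)^j\ge1-js+(j-1)_+s^2$ on $[0,1]$ gives $s_{k+1}\le s_k-\eta s_k^2$,
where $\eta=\sum_j(j-1)_+p(j)\ge\sigma^4/C_3$ by Cauchy--Schwarz. This
yields the classical bound $s_n\le1/(\eta n)$. Hence
$\prob(\D_{n,m})\ge(1-\sigma^2s_n)^n$ is bounded away from zero for large
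$n$, and $\prob(\B)\ge e^{-O(|x|\vee\sqrt n)}$ as required.
\end{proof}

\end{document}
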